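\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\BOX}{\rule{2mm}{2mm}}
\newcommand{\ra}{\rightarrow}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{thm}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}

\numberwithin{equation}{section}

\begin{document}

\title{On the canonical degree of elliptic curves\\
on surfaces with maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A theorem of S. Lu states that $KC\leq 4K^2$ for every rational or
elliptic curve $C$ on a minimal surface with maximal Albanese dimension.
We give a short proof that applies the Hurwitz and adjunction formulas
to the components of one canonical divisor, one component at a time. It
needs neither Lu's analysis of trees of rational curves nor the Severi
inequality, on which the later proof of Mendes Lopes and Pardini rests.
\end{abstract}

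\section{Introduction}

This paper gives a short and elementary proof of Lu's bound \cite{Lu}
for the canonical degree of rational and elliptic curves on a surface
whose Albanese map is generically finite.

All varieties are complex and projective. A curve is reduced and
irreducible but may be singular, and it is called rational or elliptic
when its normalization has genus zero or one. A smooth surface has
maximal Albanese dimension when its Albanese image is a surface. If $P$
is the positive part of the Zariski decomposition of its canonical
divisor $K$, we write $vol(K)=P^2$. The basic facts that we use about
surfaces and Abelian varieties are in \cite{BPV} and \cite{BL}.

\begin{thm}[Lu]\label{main}
On a smooth projective surface $S$ of maximal Albanese dimension, every
rational or elliptic curve $C$ satisfies
$$PC\leq 4\,vol(K).$$
\end{thm}

Lu derived from this the finiteness of the set of rational and elliptic
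curves on a surface of general type with irregularity at least two.
Earlier, Noguchi, Winkelmann and Yamanoi \cite{NWY} had treated the case
of a finite surjective Albanese map, and bounds under hypotheses on the
Chern numbers had been obtained from inequalities of Miyaoka--Yau type
\cite{LM, Mi}.

We know of two earlier proofs of Theorem~\ref{main}. The one in
\cite{Lu} compares a divisor containing $C$ with $2(K+K_{red})$ along
the components of $K$. The divisor $K+K_{red}$ can be negative on some
rational components. Much of that proof therefore goes into studying the
trees and Hirzebruch--Jung strings in $K_{red}$ and the multiplicities
of $K$ along them, and into regrouping the components so that the
negative terms are absorbed.

Mendes Lopes and Pardini \cite{MP} found a shorter proof and extended the
bound to curves of any genus that do not generate the Albanese variety.
They estimate the topological Euler number of a singular fiber in terms
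of $KC$, and then invoke the Severi inequality $K^2\geq 4\chi({\cal O}_S)$,
a theorem of Pardini \cite{Pa}. For the remaining cases they use the
existence of smooth bicanonical curves and Arakelov's inequality. The
proof below uses none of these ingredients, and no trees or strings.\\

In outline, it runs as follows. We may take $S$ minimal. Either $C$ lies
in an effective canonical divisor, and then $KC\leq K^2$, or $C$ lies in
a fiber $F$ of a map $f$ onto a curve of positive genus. In the second
case there is an effective canonical divisor $K$ that meets $C$ only at
critical points of $f$. Let $H$ be the reduced horizontal part of $K$,
and let $T$ be the reduced sum of the components of $F$, other than $C$,
that meet $H$. We show that
$$2K+2H+T-F$$
has nonnegative degree on {\it every} component of $K$. Intersecting
with $K$ then gives $KC\leq K(F-T)\leq 2K(K+H)\leq 4K^2$.

Several ideas here come from \cite{Lu}: dividing the Albanese variety by
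the image of $C$, disposing of the curves that lie in a canonical
divisor, and counting tangencies between $F$ and the components of $K$,
which are forced at the points of $C$. Working directly with the map $f$
follows \cite{MP}, where the Hurwitz formula is applied to a bicanonical
curve. What is new is the choice of $H$ and $T$, which leaves no negative
terms to absorb.

Section 2 proves the inequality on the components of $K$. Section 3
deduces the theorem, and ends by noting that the same argument gives the
bound $4K^2+2g-2$ of \cite{MP} for curves of higher genus.

\section{The key proposition}

For divisors $D$ and $D'$ on a smooth surface, $D\leq D'$ means that
$D'-D$ is effective. Components are always irreducible and reduced, and
$g(G)$ is the genus of the normalization of a curve $G$. The adjunction
formula gives
\begin{equation}\label{adj}
(K+G)G\geq 2g(G)-2\geq -2.
\end{equation}

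In this section $S$ is a smooth projective surface and $K\geq 0$ is a
canonical divisor on $S$ that is nef. We fix a surjective morphism
$f:S\ra B$ onto a smooth curve of positive genus, a fiber $F=f^*(b)$ and
a component $C$ of $F$. We assume that
\begin{equation}\label{crit}
df \mbox{ vanishes at every point of } C\cap K.
\end{equation}
A curve is vertical if $f$ contracts it, and horizontal otherwise. Define
two reduced divisors, either of which may be zero:
\begin{itemize}
\item[-] $H$ is the sum of the horizontal components of $K$;
\item[-] $T$ is the sum of the components of $F$, other than $C$, that
meet $H$.
\end{itemize}

\begin{lemma}\label{L}
Every component $G$ of $K$ satisfies
$$FG\leq (2K+2H+T)G.$$
\end{lemma}

\noindent{\bf Proof:} Suppose first that $G$ is vertical. Then $FG=0$,
while $KG\geq 0$ and $HG\geq 0$. If $G$ is not a component of $T$, then
also $TG\geq 0$ and we are done. If it is, then $TG\geq G^2$, and
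$HG\geq 1$ by the definition of $T$. So by (\ref{adj}),
$$(2K+2H+T)G\geq (K+G)G+2HG\geq -2+2=0.$$

Suppose now that $G$ is horizontal, and let $\nu:\tilde G\ra G$ be its
normalization. Write $\nu^*F=\sum_p e_p\,p$, where $p$ runs over the
points of $\tilde G$ above $b$ and $e_p$ is the ramification index of
$f\circ\nu$ at $p$. Since $B$ has positive genus, the Hurwitz formula and
(\ref{adj}) give
$$\sum_p (e_p-1)\leq 2g(G)-2\leq (K+G)G\leq (K+H)G.$$
If $e_p=1$, then $df\neq 0$ at $\nu(p)$, so $\nu(p)\notin C$ by
(\ref{crit}). As $\nu(p)$ lies on both $F$ and $H$, it lies on $T$. Hence
there are at most $\deg\nu^*T=TG$ points with $e_p=1$. At all the other
points $e_p\leq 2(e_p-1)$. Therefore
$$FG=\sum_p e_p\leq TG+2\sum_p(e_p-1)\leq TG+2(K+H)G.\ \ \BOX$$

\begin{prop}\label{key}
Under these assumptions, $KC\leq 4K^2$.
\end{prop}

\noindent{\bf Proof:} Multiply the inequality of Lemma~\ref{L} by the
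multiplicity of $G$ in $K$ and sum over $G$. This gives
$KF\leq K(2K+2H+T)$. Since $K$ is nef, $C\leq F-T$ and $H\leq K$, we get
$$KC\leq K(F-T)\leq 2K^2+2KH\leq 4K^2.\ \ \BOX$$

\section{Proof of the main theorem}

Let $\alpha:S\ra A$ be the Albanese map. It is an immersion at a general
point, so the holomorphic one-forms of $S$ span the cotangent space
there. In particular $S$ has a nonzero holomorphic two-form, and its
minimal model $S_0$ has nef canonical divisor. If $\pi:S\ra S_0$ is the
contraction, then $P=\pi^*K_{S_0}$. Thus $vol(K)=K_{S_0}^2\geq 0$ and
$PC=K_{S_0}\,\pi_*C$, where $\pi_*C$ is zero or a curve birational to
$C$. As $\alpha$ factors through $S_0$, we may assume that $S=S_0$, and
we must prove that $KC\leq 4K^2$.

If some nonzero holomorphic two-form vanishes along $C$, then $K-C$ is
linearly equivalent to an effective divisor, and nefness gives
$KC\leq K^2\leq 4K^2$. So we assume that
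\begin{equation}\label{nv}
\mbox{no nonzero holomorphic two-form on $S$ vanishes along $C$.}
\end{equation}

Let $\tilde C$ be the normalization of $C$. Since its genus is at most
one, the map $\tilde C\ra A$ is constant or is a homomorphism followed by
a translation. So $\alpha(C)$ is a translate of an Abelian subvariety $E$
of dimension at most one. The induced map $\beta:S\ra A/E$ contracts $C$,
and it is not constant because $\alpha(S)$ is a surface. If $\beta(S)$
were a surface, some holomorphic two-form on $A/E$ would have nonzero
pullback to $S$. That pullback would vanish along the contracted curve
$C$, contrary to (\ref{nv}). Hence $\beta(S)$ is a curve. Its
normalization $B$ has positive genus, since $A/E$ contains no rational
curve, and $\beta$ lifts to a morphism $f:S\ra B$ that contracts $C$ to
a point $b$.

Take a nonzero holomorphic one-form $w_0$ on $B$ and put $w=f^*w_0$.
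Choose a holomorphic one-form $v$ on $S$ that is independent of $w$ at a
general point, and let $K$ be the divisor of $w\wedge v$. By (\ref{nv})
we have $w_0(b)\neq 0$. The pullback of $v$ to $\tilde C$ is also
nonzero, for otherwise $w$ and $v$ would both annihilate the tangent
lines of $C$, and $w\wedge v$ would vanish along $C$.

It remains to check (\ref{crit}). Let $x\in C$ be a point where
$df\neq 0$. As $w_0(b)\neq 0$, there are local coordinates $(z,t)$ at $x$
in which $w=dt$ and $C=\{t=0\}$. Write $v=h\,dz+k\,dt$. Then
$w\wedge v=h\,dt\wedge dz$ and $v|_C=h\,dz$, so the local intersection
number of $K$ and $C$ at $x$ is
\begin{equation}\label{loc}
(K,C)_x=\mbox{ord}_x(v|_C).
\end{equation}
A nonzero holomorphic one-form on a smooth curve of genus at most one has
no zeros, so $x\notin K$. Thus (\ref{crit}) holds, and
Proposition~\ref{key} gives $KC\leq 4K^2$. \BOX\\

We close with the case of higher genus. Let $S$ be minimal of maximal
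Albanese dimension, and let $C$ be a curve with $g=g(C)\geq 1$ such that
$\alpha(C)$ lies in a translate of a proper Abelian subvariety $E$ of
$A$. The map $\beta$ is again not constant, because $\alpha(S)$ generates
$A$. So either $KC\leq K^2$, or the argument above applies as far as
(\ref{loc}). In the latter case let $U$ be the set of points of $C$ where
$df\neq 0$. By (\ref{loc}),
$$\sum_{x\in U}(K,C)_x\leq 2g-2.$$
In the proof of Lemma~\ref{L}, a point with $e_p=1$ now maps to $T$ or to
$U$. Hence the lemma holds once $\sum_{x\in U}(G,C)_x$ is added to its
right-hand side. Summing as in Proposition~\ref{key}, we obtain in both
cases
$$KC\leq 4K^2+2g-2,$$
which is the inequality of \cite[Theorem 1.1(ii)]{MP}.

\end{document}
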